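\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\FFF{\mathfrak{F}}
\def\JJ{\mathcal{J}}
\def\NN{\mathcal{N}}
\def\AA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}
\def\spa{\mathrm{sc}}
\def\tc{\mathrm{tc}}
\def\pc{\mathrm{pc}}
\def\spc{\mathrm{spc}}
\def\sfc{\mathrm{sfc}}
\def\hh{\mathrm{h}}
\def\ee{\mathbf{e}}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\res}{res}

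\title{Continuity and strictification of Green's homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every Green hyperbolic complex, in the sense of Benini, Musante and Schenkel, admits continuous retarded and advanced contractions whose Schwartz kernels are supported in any prescribed neighborhood of the causal relation. No Green's witness is needed. It follows that (1)~the retarded-minus-advanced quasi-isomorphism is represented by a continuous homotopy equivalence between ordinary complexes of sections and (2)~for a non-degenerate differential pairing the two contractions can be chosen mutually adjoint, so that the covariant Poisson structures coincide. The neighborhood cannot be dispensed with: every globally hyperbolic manifold carries a Green hyperbolic complex without strictly natural Green's homotopies. We characterize the complexes that admit continuous strictly natural ones and show that all homogeneous Green hyperbolic complexes do.
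\end{abstract}

\tableofcontents

\section{Introduction and summary}

The Green's operators of a Green hyperbolic operator on a globally hyperbolic Lorentzian manifold $M$ are defined by algebraic identities and a support condition, yet they are automatically continuous \cite{Bar}. To cover gauge theories, Benini, Musante and Schenkel \cite{BMS} extended the definition to complexes $(F,Q)$ of linear differential operators. Such a complex is \emph{Green hyperbolic} precisely when, for each compact $K\subseteq M$, the complexes $\FFF_{J^\pm(K)}$ of smooth sections supported in the causal future and past of $K$ are acyclic. Green's operators are replaced by \emph{Green's homotopies}. These are contractions of the complexes $\FFF_{J^\pm(K)}$ that respect inclusions $K\subseteq K'$ up to coherent higher homotopies. We call them \emph{strict} if they respect inclusions exactly. The main results of \cite{BMS} are the following.
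\begin{enumerate}[label=(\arabic*)]
\item The retarded-minus-advanced map $\Lambda_\hh:\FFF_{\hh\cc}[1]\to\FFF_{\hh\spa}$, defined between homotopy colimits that model compact and spacelike compact supports, is a quasi-isomorphism.
\item A differential pairing yields three covariant Poisson structures $\tau^+,\tau^-,\tau$. They agree with each other, and with the fixed-time Poisson structure, up to homotopy.
\item Suppose in addition that there is a \emph{Green's witness}, i.e.\ a differential operator $W$ such that $QW+WQ$ is a Green hyperbolic operator. Then there are continuous strict Green's homotopies, and the homotopy colimits can be removed. If $W$ is formally self-adjoint, then $\tau^+=\tau^-=\tau$.
\end{enumerate}
Without a witness, \cite[Rem.~3.8]{BMS} does not expect continuity or distributional kernels to follow from the definition. We show that they do, and we determine how much strictness survives. Let $\JJ=\{(x,y):x\in J^+(y)\}$ be the causal relation.
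\begin{enumerate}[label=(\arabic*$'$)]
\item Every Green hyperbolic complex has Green's homotopies all of whose components are continuous (Theorem~\ref{th:coherent}). Moreover, for each neighborhood $\NN$ of $\JJ$ there is a single continuous map $\Lambda_+:\FFF_\cc\to\FFF$ with
\[
Q\Lambda_++\Lambda_+Q=\id
\]
whose kernel is supported in $\NN$, and likewise an advanced map $\Lambda_-$ (Theorem~\ref{th:near}). For small $\NN$ the difference $\Lambda=\Lambda_+-\Lambda_-$ defines continuous homotopy equivalences
\[
\FFF_\cc[1]\longrightarrow\FFF_\spa\quad,\qquad \FFF_\tc[1]\longrightarrow\FFF\quad,
\]
where $\tc$ stands for timelike compact supports. The first one represents $\Lambda_\hh$ (Theorem~\ref{th:equivalence}).
\item If there is a non-degenerate differential pairing, then $\Lambda_-$ can be taken to be the adjoint of $\Lambda_+$. In this case $\tau^+=\tau^-=\tau$ is a graded anti-symmetric bidistribution (Theorem~\ref{th:adjoint}).
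\item The natural next statement, that one can always take $\NN=\JJ$, is false. Every $M$ carries a Green hyperbolic complex with no strict Green's homotopy, continuous or not, and hence with no Green's witness (Theorem~\ref{th:counter}). One can take $\NN=\JJ$ if and only if the acyclicity of $\FFF_{J^+(K)}$ holds in smooth one-parameter families, or equivalently with estimates that are locally uniform in $K$. This condition is local on $M$ (Theorem~\ref{th:criterion}). It holds for all homogeneous Green hyperbolic complexes, for instance those with constant coefficients on Minkowski spacetime (Corollary~\ref{cor:homogeneous}).
\end{enumerate}
None of these results requires the complex to be bounded. We work on one fixed manifold and do not address naturality in $M$.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and collects the analytic tools. Section~\ref{sec:continuous} proves items~(1$'$) and~(2$'$). Its starting point is that smoothing operators can be made to move supports only towards the future, which makes the Vogt--Wagner splitting theorem applicable to sections with causally restricted support. Section~\ref{sec:strict} proves item~(3$'$).

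\paragraph*{Relation to previous approaches:}
In the works known to us, continuous Green's homotopies come from extra structure: a witness in \cite{BMS,BMSq,BCSV}, or a flow in the variant studied in \cite{BGS}. The model of \cite{BGS} is mentioned in \cite{BMS} as one that appears to have no witness. Mutually adjoint retarded and advanced contractions are taken as an assumption in \cite{BEFK}. Fundamental solutions supported in a cone for constant coefficient systems are studied in \cite{LP}, and causal propagation for hyperfunction solutions of analytic systems in \cite{JS}.

Several of our tools are classical. The splitting theorem is due to Vogt and Wagner \cite{VW}. The use of splitting theory for complexes of smooth functions, without support conditions, was developed by Doma\'nski and Vogt \cite{DV}. One-sided kernels with vanishing moments go back to Stein \cite{Stein} and Rychkov \cite{Rychkov}. Lemma~\ref{lem:carrier} is an acyclic carrier argument built on the collating formula of \cite{BT}, and Lemma~\ref{lem:para} is a causal version of Bony's decomposition \cite{Bony}. Once $\Lambda_\pm$ are available, the homotopy formulas in Theorem~\ref{th:equivalence} and the comparison with the fixed-time Poisson structure are those of \cite{BMS}.

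\section{Preliminaries}\label{sec:prelim}

\subsection{Green hyperbolic complexes}

Let $M$ be an oriented and time-oriented globally hyperbolic Lorentzian manifold of dimension $m\geq2$. The relation $\JJ$ is closed, $J^+(K)\cap J^-(K')$ is compact for compact $K,K'$, and the causally convex open sets form a basis of the topology, see e.g.\ \cite{BGP}. By \cite{BS} we may write $M=\bbR\times\Sigma$, where the level sets of the projection $t:M\to\bbR$ are spacelike Cauchy surfaces and $\partial_t$ is future-directed timelike. For compact $K$ and $a\in\bbR$, the set $J^+(K)\cap\{t\leq a\}$ is compact, and
\begin{equation}\label{eqn:truncate}
J^+(K)\cap\{t\geq a\}=J^+\Big(\big(K\cap\{t\geq a\}\big)\cup\big(J^+(K)\cap\{t=a\}\big)\Big)
\end{equation}
is again the causal future of a compact set. Every retarded statement below has an advanced counterpart, obtained by reversing the time-orientation.

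Let $F\to M$ be a $\bbZ$-graded real or complex vector bundle, of finite rank in each degree, and let $Q$ be a linear differential operator of degree $1$ with $Q^2=0$. We write $\FFF$ for the complex of smooth sections and $\FFF_A$ for the subcomplex of sections supported in a closed set $A$. These are Fr\'echet spaces in each degree, and all topological statements are meant degree-wise. The subscripts $\cc$, $\spa$, $\tc$, $\pc$, $\spc$, $\sfc$ denote compact, spacelike compact, timelike compact, past compact, strictly past compact and strictly future compact supports, with the inductive limit topologies of \cite{Bar}. For a homogeneous linear map $T$ we put $\partial T=QT-(-1)^{|T|}TQ$. A \emph{contraction} is a map $h$ of degree $-1$ with $\partial h=\id$.

A retarded Green's homotopy \cite[Def.~3.5]{BMS} is a $(-1)$-cochain $\Lambda_+$ with $\delta\Lambda_+=\id$ in the mapping complex of the functor $K\mapsto\FFF_{J^+(K)}$, whose differential is denoted by $\delta$. It has one component $\FFF_{J^+(K_0)}\to\FFF_{J^+(K_q)}$ for each chain $K_0\subseteq\dots\subseteq K_q$ of compact sets. It is \emph{strict} if the components with $q\geq1$ vanish. A strict retarded Green's homotopy is thus a contraction of $\FFF_\spc$ that preserves each $\FFF_{J^+(K)}$. The complex is Green hyperbolic if it has retarded and advanced Green's homotopies. By \cite[Prop.~3.9]{BMS} this holds if and only if all $\FFF_{J^\pm(K)}$ are acyclic.

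\subsection{Operators and their supports}\label{subsec:operators}

By an \emph{operator} we mean a homogeneous continuous linear map $T:\FFF_\cc\to\FFF$. It is \emph{supported in} $Z\subseteq M\times M$ if its Schwartz kernels, in all degrees, are supported in one closed subset of $Z$. The first variable of a kernel is the output variable. The differential $\partial$ does not enlarge supports. Multiplying the kernel by $\theta\in C^\infty(M\times M)$ gives the operator $(\theta\cdot T)\varphi(x)=T(\theta(x,\cdot)\varphi)(x)$. A sum of operators with locally finite supports is an operator.

A closed set $Z\subseteq M\times M$ is \emph{admissible} if for each compact $K$ there is a compact $K'$ such that, for all $(x,y)\in Z$,
\[
y\in J^+(K)\ \Rightarrow\ x\in J^+(K')\quad,\qquad x\in J^-(K)\ \Rightarrow\ y\in J^-(K')\quad.
\]
An operator $T$ supported in an admissible set extends to $\varphi\in\FFF_\pc$. On the interior of $K$ one sets $T\varphi=T(\zeta\varphi)$, where $\zeta\in C^\infty_\cc(M)$ equals $1$ near the compact set $\supp\varphi\cap J^-(K')$. By the two implications, the extension maps $\FFF_\pc$ and $\FFF_\spc$ continuously to themselves. Such operators can therefore be composed. The composite is supported in the composite relation $Z\circ Z'$, which is again closed and admissible. In particular, a continuous strict retarded Green's homotopy is the same as an operator $\Lambda_+$ supported in $\JJ$ with $\partial\Lambda_+=\id$.

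Given a complete Riemannian distance $d$ on $M$, define the closed neighborhoods
\[
\JJ_\eps:=\big\{(x,y): d(x,x')\leq\eps \text{ and } d(y,y')\leq\eps\text{ for some }(x',y')\in\JJ\big\}
\]
of $\JJ$. We fix $d$ as in the next lemma.

\begin{lem}\label{lem:distance}
One can choose $d$ such that $\JJ_\eps$ is admissible for $\eps\leq 1$. Each compact subset of $(M\times M)\setminus\JJ$ is then disjoint from $\JJ_\eps\circ\JJ_\eps\supseteq\JJ_\eps$ for all small $\eps$.
\end{lem}
\begin{proof}
Take a compact exhaustion with $L_j\subseteq\operatorname{int}L_{j+1}$ and $L_0=\emptyset$. For each sign, the open sets $I^\pm(L_{i+1})\setminus J^\pm(L_{i-1})$, $i\geq1$, cover $M$. Enlarging a complete metric conformally, we arrange that every closed unit ball lies in a member of each of the two covers. If a ball lies in the $i$-th member and meets $J^\pm(L_j)$, then $i\leq j$, so it lies in $J^\pm(L_{j+1})$. Hence $K'=L_{j+2}$ works for $K\subseteq L_j$.

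Suppose that $(x_i,w_i),(w_i,y_i)\in\JJ_{\eps_i}$ with $\eps_i\to0$ and $(x_i,y_i)\to(x,y)$. By admissibility the $w_i$ stay in a compact set. Passing to a limit point gives $(x,y)\in\JJ\circ\JJ=\JJ$.
\end{proof}

\subsection{Causal smoothing and the splitting theorem}

For $y,z\in\bbR^m$ write $y\preceq z$ if $z-y\in[0,\infty)^m$, and put $\ee=(1,\dots,1)$. A \emph{causal chart} is a coordinate chart with convex image in which all non-zero vectors $v\succeq0$ are future-directed timelike at every point. Each point has arbitrarily small causal charts, and we trivialize $F$ over them. In a causal chart, $y\preceq z$ implies $z\in J^+(y)$.

Every sequence is the moment sequence of a Schwartz function supported in $[0,\infty)$ \cite{Duran}. Apply this to $((-1)^k)_{k\geq 0}$, take the real part and translate by $1$. This gives a real Schwartz function $\eta$ supported in $[1,\infty)$ with $\int\eta=1$ and $\int\rho^k\eta(\rho)\,\dd\rho=0$ for all $k\geq1$. We denote $L^2$-Sobolev norms by $\|\cdot\|_r$.

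\begin{lem}\label{lem:smoothing}
There are $\phi_\eps\in C_\cc^\infty(\bbR^m)$, $0<\eps\leq1$, supported in $\{z:z\succeq\eps\ee,\ |z|\leq\sqrt\eps\}$, such that $S_\eps u:=\phi_\eps*u$ satisfies, for all $r\in\bbZ$ and all integers $N\geq0$,
\begin{equation}\label{eqn:smoothing}
\|S_\eps u\|_{r+N}\leq C_N\,\eps^{-N}\|u\|_r\quad,\qquad \|u-S_\eps u\|_r\leq C_N\,\eps^N\|u\|_{r+N}\quad.
\end{equation}
\end{lem}
\begin{proof}
Put $\phi(z)=\prod_i\eta(z^i)$ and $\phi_\eps(z)=\eps^{-m}\phi(z/\eps)\,\omega(z/\sqrt\eps)$, where $\omega$ is smooth, supported in the unit ball and equal to $1$ near $0$. The cutoff changes $\eps^{-m}\phi(z/\eps)$ by a function all of whose derivatives are $O(\eps^\infty)$ in $L^1$. The Fourier transform $\hat\phi$ is a Schwartz function and $1-\hat\phi$ vanishes to infinite order at $0$. Hence $|\hat\phi_\eps(\xi)|\leq C_N(\eps\langle\xi\rangle)^{-N}$ and $|1-\hat\phi_\eps(\xi)|\leq C_N(\eps\langle\xi\rangle)^N$.
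\end{proof}

The function $\eta$ also provides Stein's extension across a level set $\{t=a\}$. Identify $F$ with the pullback of its restriction to this level set. For a compactly supported smooth section $u$ over $\{t\leq a\}$, put
\begin{equation}\label{eqn:ext}
(\ext u)(a+s,x):=\int_1^\infty\eta(\rho)\,u(a+s-2\rho s,x)\,\dd\rho\qquad(s>0)\quad,
\end{equation}
and $\ext u:=u$ on $\{t\leq a\}$. This section is smooth because $\int\eta(\rho)(1-2\rho)^k\,\dd\rho=1$ for all $k$, and $\supp\ext u\subseteq J^+(\supp u)$. If $u$ is supported in a fixed compact set, then $\ext u$ is supported in a fixed compact set and $\|\ext u\|_k\leq C_k\|u\|_k$ for $k\geq0$.

Let $E$ be a Fr\'echet space with increasing fundamental seminorms $\|\cdot\|_k$ and unit balls $U_k$. It has property (DN) if there is $p$ such that for each $k$ there are $k',C$ with $\|u\|_k^2\leq C\|u\|_p\|u\|_{k'}$. It has property $(\Omega)$ if for each $p$ there is $q\geq p$ such that for each $k$ there are $C,\nu$ with $U_q\subseteq C\eps^{-\nu}U_k+\eps\,U_p$ for all $0<\eps\leq1$. Closed subspaces inherit (DN) and quotients inherit $(\Omega)$ \cite[Ch.~29]{MV}. A Fr\'echet space is \emph{Fr\'echet--Hilbert} if its seminorms can be chosen to come from semi-scalar products.

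\begin{theo}[\cite{VW}, in the form {\cite[Th.~30.1]{MV}}]\label{th:VW}
A short exact sequence $0\to E'\to E\to E''\to0$ of Fr\'echet--Hilbert spaces and continuous linear maps splits continuously if $E'$ has $(\Omega)$ and $E''$ has {\rm(DN)}.
\end{theo}

\section{Continuous Green's homotopies}\label{sec:continuous}

\subsection{Continuous contractions}

We treat a sequence of supports at once, because this will be needed in Section~\ref{sec:strict}.

\begin{defi}
A family $(A_i)$ of closed subsets of $M$ is \emph{uniformly acyclic} if, for each $n$ and each continuous seminorm $\alpha$ on $\FFF^{n-1}$, there is a continuous seminorm $\beta$ on $\FFF^n$ with the following property. For all $i$, every cocycle $\varphi\in\FFF^n_{A_i}$ with $\beta(\varphi)\leq1$ equals $Q\psi$ for some $\psi\in\FFF^{n-1}_{A_i}$ with $\alpha(\psi)\leq1$. Contractions $h_i$ of $\FFF_{A_i}$ are \emph{equicontinuous} if for each $n$ and $\alpha$ there is $\beta$ with $\alpha(h_i\varphi)\leq\beta(\varphi)$ for all $i$ and all $\varphi\in\FFF^n_{A_i}$.
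\end{defi}

\begin{propo}\label{propo:split}
Let $K_1,K_2,\dots$ be compact subsets of a compact set $L$, and put $A_i^l:=J^+(K_i)\cap\{t\geq l\}$. Suppose that the sequence $(A^l_i)_i$ is uniformly acyclic for each $l\in\bbZ$. Then the complexes $\FFF_{J^+(K_i)}$ admit equicontinuous contractions.
\end{propo}
\begin{proof}
The proof has four steps. In the first three, $l$ is fixed.

\paragraph{Restriction to a time slab:}
Let $E_i$ be the complex of smooth sections over $\{t\leq l+1\}$ supported in $A_i^l$. All supports lie in the compact set $J^+(L)\cap\{t\leq l+1\}$. We use the same Sobolev norms $\|\cdot\|_k$ over $\{t\leq l+1\}$ for all $i$. Restriction $\res:\FFF_{A_i^l}\to E_i$ is a cochain map with kernel $\FFF_{A_i^{l+1}}$, and \eqref{eqn:ext} with $a=l+1$ is a right inverse $\ext$ of it.

Let $u\in E_i^n$ be a cocycle. Then $Q\ext u$ is a cocycle in $\FFF_{A_i^{l+1}}$, so it equals $Q\psi'$ with $\psi'\in\FFF_{A_i^{l+1}}$. Next, $\ext u-\psi'=Q\psi$ with $\psi\in\FFF_{A_i^l}$, and $v=\res\psi$ satisfies $Qv=u$. Applying uniform acyclicity to both choices and rescaling, we find for each $k$ constants $k'$ and $C_k$, independent of $i$ and $u$, such that some primitive $v$ satisfies
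\begin{equation}\label{eqn:slab}
\|v\|_k\leq C_k\|u\|_{k'}\quad.
\end{equation}
The primitive may depend on $k$.

\paragraph{The $\ell^2$-sum is acyclic:}
Let $E$ be the complex of sequences $u=(u_i)$, with $u_i\in E_i$, such that $\|u\|_k^2:=\sum_i\|u_i\|_k^2<\infty$ for all $k$. It is a complex of Fr\'echet--Hilbert spaces with continuous differential. Given a cocycle $u$, choose $i_1<i_2<\cdots$ such that $\sum_{i\geq i_k}C_k^2\|u_i\|_{k'}^2\leq2^{-k}$. For $i_k\leq i<i_{k+1}$ let $v_i$ be a primitive of $u_i$ satisfying \eqref{eqn:slab} for this $k$. For $i<i_1$ take any primitive. Since the norms increase with $k$, we get $\sum_{i\geq i_k}\|v_i\|_k^2\leq2^{1-k}$ for all $k$. Thus $v\in E$ and $Qv=u$.

\paragraph{The $\ell^2$-sum is contractible:}
The Sobolev interpolation inequality for $\ext u_i$ gives $\|u_i\|_k^2\leq C\|u_i\|_0\|u_i\|_{2k}$ with $C$ independent of $i$. By the Cauchy--Schwarz inequality, $E^n$ has (DN).

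Choose finitely many functions $\zeta_a$, compactly supported in causal charts, whose sum is $1$ on the supports of all extensions. For small $\eps$ put
\[
\Pi_\eps:=\res\circ\sum_aS_\eps\,\zeta_a\circ\ext\quad,
\]
where each $S_\eps$ is taken in the chart of $\zeta_a$. Every factor moves supports only to the future, so $\Pi_\eps$ preserves each $E^n_i$. By \eqref{eqn:smoothing} we have $\|\Pi_\eps u\|_k\leq C\eps^{-k}\|u\|_0$ and $\|u-\Pi_\eps u\|_p\leq C\eps\|u\|_{p+1}$, uniformly in $i$. Hence $E^n$ has $(\Omega)$, with $q=p+1$.

The space $Z^n$ of cocycles is a closed subspace of $E^n$. By the previous step and the open mapping theorem, it is also a quotient of $E^{n-1}$. So it has both (DN) and $(\Omega)$. Theorem~\ref{th:VW}, applied to $0\to Z^{n}\to E^n\to Z^{n+1}\to0$, gives continuous right inverses $\varrho^{n+1}:Z^{n+1}\to E^n$ of $Q$. The maps $\varrho^n(\id-\varrho^{n+1}Q)$ form a continuous contraction of $E$. Composing it with the inclusion of $E_i$ and the projection to $E_i$ gives equicontinuous contractions $g_i^l$ of the $E_i$.

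\paragraph{Iteration in time:}
Suppress the index $i$ and put $B_l:=\ext g^l\res$ and $R_l:=\id-\partial B_l$ on $\FFF_{A^l}$. Since $\res R_l=0$, the cochain map $R_l$ takes values in $\FFF_{A^{l+1}}$. Choose $l_0$ with $L\subseteq\{t\geq l_0\}$ and define
\[
h:=\sum_{l\geq l_0}B_l\,R_{l-1}\cdots R_{l_0}
\]
on $\FFF_{A^{l_0}}=\FFF_{J^+(K)}$. The $l$-th term has values supported in $\{t\geq l\}$. Each continuous seminorm therefore sees only finitely many terms, and these are equicontinuous in $i$. Finally, $\partial h=\sum_l(\id-R_l)R_{l-1}\cdots R_{l_0}$ telescopes to $\id$.
\end{proof}

\begin{theo}\label{th:coherent}
Let $(F,Q)$ be a Green hyperbolic complex. Then each $\FFF_{J^\pm(K)}$, for $K$ compact, has a continuous contraction. Moreover, there are retarded and advanced Green's homotopies all of whose components are continuous.
\end{theo}
\begin{proof}
By the open mapping theorem, a single closed set $A$ with $\FFF_A$ acyclic forms a uniformly acyclic family. In view of \eqref{eqn:truncate}, Proposition~\ref{propo:split} applies to the constant sequence $K_i=K$ and gives a continuous contraction $h_K$.

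Regard $(h_K)_K$ as a $(-1)$-cochain $h$ in the mapping complex, with components only for $q=0$. Then $\delta h=\id+\nu$, where the cocycle $\nu$ has components only for $q=1$. For the composition in the mapping complex \cite[Sec.~2.3]{BMS}, the power $\nu^k$ has components only for $q=k$. Hence $\Lambda_+:=h\circ\sum_{k\geq0}(-\nu)^k$ is well defined and $\delta\Lambda_+=\id$. Each of its components is a finite signed sum of composites of maps $h_K$ and inclusions.
\end{proof}

\subsection{Localization near the causal relation}

We now combine the contractions for different supports into one operator. Let $W\subseteq M$ be open. Let $(\chi_i)_{i\in I}$ be smooth functions with locally finite compact supports $K_i$ and with $\sum_i\chi_i=1$ on $W$. A finite non-empty set $\sigma\subseteq I$ is a \emph{simplex} if $K_\sigma:=\bigcap_{i\in\sigma}K_i\neq\emptyset$. We write $\FFF_\cc(W)$ for the sections with compact support in $W$.

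\begin{lem}\label{lem:carrier}
Suppose given closed sets $A_\sigma$ with $A_\sigma\subseteq A_{\sigma'}$ for $\sigma'\subseteq\sigma$, and continuous contractions $h_\sigma$ of $\FFF_{A_\sigma}$. Let $T:\FFF_\cc(W)\to\FFF$ be homogeneous and continuous, with $\partial T=0$. Assume that $T$ maps sections supported in $K_\sigma$ into $\FFF_{A_\sigma}$, for every simplex $\sigma$. Then $T=\partial T'$ for a continuous map $T'$ with
\begin{equation}\label{eqn:carrier}
\supp T'\varphi\subseteq\bigcup\big\{A_{\{i\}}:K_i\cap\supp\varphi\neq\emptyset\big\}\quad.
\end{equation}
The map $T'$ is a sum over the simplices $\sigma=\{i_0,\dots,i_q\}$ of terms
\begin{equation}\label{eqn:terms}
\pm\,h_{\sigma_0}\cdots h_{\sigma_q}\,T\,\chi_{i_0}[Q,\chi_{i_1}]\cdots[Q,\chi_{i_q}]\quad,\qquad\sigma_0\subseteq\dots\subseteq\sigma_q\subseteq\sigma\quad.
\end{equation}
The number of terms for each $\sigma$ is bounded in terms of $q$.
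\end{lem}
\begin{proof}
Consider the exterior algebra on generators $\xi_i$ of degree $-1$, with basis monomials $\xi_\sigma$, and its derivation $b$ with $b\xi_i=1$. We use Koszul signs and graded commutators. With $K_\emptyset=A_\emptyset=M$, the spaces
\[
\CC:=\bigoplus_\sigma\xi_\sigma\otimes\big(\FFF_\cc(W)\cap\FFF_{K_\sigma}\big)\quad,\qquad\CC':=\bigoplus_\sigma\xi_\sigma\otimes\FFF_{A_\sigma}
\]
are complexes with differential $D=b+Q$. Here $\sigma$ runs over the simplices and the empty set. Let $\CC_+$ and $\CC_+'$ be the parts with $\sigma\neq\emptyset$. On them write $D=D_++\pi$, where $\pi$ is the component with values in the $\emptyset$-summand. Then $D_+^2=0$ and $Q\pi+\pi D_+=0$.

The map $\kappa=\sum_i\xi_i\chi_i$ on $\CC$ satisfies $[D,\kappa]=\id+[Q,\kappa]$. The map $[Q,\kappa]$ raises $|\sigma|$. It is locally nilpotent, since a compact set meets only finitely many $K_i$. So $\kappa(\id+[Q,\kappa])^{-1}$ is a contraction of $\CC$. Its restriction $s:\FFF_\cc(W)\to\CC_+$ to the $\emptyset$-summand satisfies
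\[
D_+s+sQ=0\quad,\qquad\pi s=\id\quad.
\]
Similarly, $h=\bigoplus_\sigma h_\sigma$ satisfies $[D_+,h]=\id+\nu$ on $\CC'_+$, where $\nu$ lowers $|\sigma|$ by one. So $H=h(\id+\nu)^{-1}$ is a contraction of $(\CC_+',D_+)$.

The map $T$ induces $\widehat T:\CC\to\CC'$, which graded commutes with $b$ and $Q$. The identities above give
\[
\partial(-\pi H\widehat Ts)=\pi(D_+H+HD_+)\widehat Ts=\pi\widehat Ts=(-1)^{|T|}T\quad.
\]
We take $T'=-(-1)^{|T|}\pi H\widehat Ts$. Expanding the two geometric series gives \eqref{eqn:terms}. Only simplices with $K_\sigma\cap\supp\varphi\neq\emptyset$ contribute to $T'\varphi$, which proves continuity and \eqref{eqn:carrier}.
\end{proof}

\begin{theo}\label{th:near}
Let $(F,Q)$ be a Green hyperbolic complex and let $\NN$ be a neighborhood of $\JJ$. Then there are operators $\Lambda_\pm$ with $\partial\Lambda_\pm=\id$, such that $\Lambda_+$ is supported in $\NN$ and $\Lambda_-$ in the transpose of $\NN$.
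\end{theo}
\begin{proof}
Apply Lemma~\ref{lem:carrier} with $W=M$, $T=\id$, supports $K_i$ of diameter at most $\eps$, and $A_\sigma=J^+(K_\sigma)$. The required contractions exist by Theorem~\ref{th:coherent}. We obtain an operator $\Lambda^\eps_+$ with $\partial\Lambda_+^\eps=\id$ and
\begin{equation}\label{eqn:epsilon}
\supp\Lambda^\eps_+\varphi\subseteq J^+\big(\{y:d(y,\supp\varphi)\leq\eps\}\big)\quad.
\end{equation}
In particular, $\Lambda_j:=\Lambda_+^{1/j}$ is supported in $\JJ_{1/j}$.

Since $\NN$ may become thin at infinity, one more step is needed. Choose $\theta\in C^\infty(M\times M)$ with support disjoint from $\JJ$ and equal to $1$ on an open set $\mathcal O$ that contains the complement of $\NN$. Put
\begin{equation}\label{eqn:narrow}
\Lambda_+:=\Lambda_1-\partial\sum_{j\geq1}\theta\cdot(\Lambda_{j+1}\Lambda_j)\quad.
\end{equation}
The sum is locally finite by Lemma~\ref{lem:distance}, and $\partial\Lambda_+=\id$. We have $\partial(\Lambda_{j+1}\Lambda_j)=\Lambda_j-\Lambda_{j+1}$. On each relatively compact open subset of $\mathcal O$, the kernel of $\Lambda_+$ therefore agrees with that of $\Lambda_j$ for large $j$, which vanishes there.
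\end{proof}

\subsection{Retarded-minus-advanced homotopy equivalence}

\begin{theo}\label{th:equivalence}
Let $(F,Q)$ be a Green hyperbolic complex, and let $\Lambda_\pm$ be as in Theorem~\ref{th:near} with $\NN\subseteq\JJ_1$. Then $\Lambda:=\Lambda_+-\Lambda_-$ defines continuous cochain maps
\[
\Lambda:\FFF_\cc[1]\longrightarrow\FFF_\spa\quad,\qquad\Lambda:\FFF_\tc[1]\longrightarrow\FFF\quad.
\]
Both have continuous inverses up to continuous homotopies, so they induce topological isomorphisms in cohomology. The first induces the same map in cohomology as $\Lambda_\hh$.
\end{theo}
\begin{proof}
By Section~\ref{subsec:operators}, $\Lambda_+$ extends to continuous contractions of $\FFF_\spc$ and $\FFF_\pc$, and $\Lambda_-$ to the time-reversed spaces. So both maps are continuous cochain maps. Choose smooth functions with $\chi_++\chi_-=1$ and $\chi_\pm=0$ for $\pm t\leq-1$. The differential operator $\Theta:=[Q,\chi_+]=-[Q,\chi_-]$ maps $\FFF_\spa$ to $\FFF_\cc$ and $\FFF$ to $\FFF_\tc$, and $\partial\Theta=0$. As in \cite[Rem.~4.14]{BMS}, the Leibniz rule gives
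\[
\id-\Lambda\Theta=\partial(\Lambda_+\chi_++\Lambda_-\chi_-)\quad,\qquad\id-\Theta\Lambda=\partial(\chi_-\Lambda_++\chi_+\Lambda_-)\quad.
\]
The first homotopy is continuous on $\FFF_\spa$ and $\FFF$, and the second on $\FFF_\cc$ and $\FFF_\tc$. (On the shifted complexes the second one changes sign.)

Under the canonical identifications of homotopy colimits with colimits in cohomology, both $\Lambda$ and $\Lambda_\hh$ send the class of a cocycle $\varphi\in\FFF_\cc$ to a class $[\psi_+-\psi_-]$, where $\psi_+\in\FFF_\spc$, $\psi_-\in\FFF_\sfc$ and $Q\psi_\pm=\varphi$. This class does not depend on the choice of $\psi_\pm$, because $\FFF_\spc$ and $\FFF_\sfc$ are acyclic.
\end{proof}

\subsection{Poisson structures}

In this subsection the scalars are real. A differential pairing \cite[Def.~3.16]{BMS} is a graded anti-symmetric bi-differential cochain map $(-,-):\FFF^{\otimes2}\to\Omega^\bullet(M)[m-1]$. We call it \emph{non-degenerate} if its top-form components are fiber-wise non-degenerate bundle maps $F^n\otimes F^{1-n}\to\bigwedge^mT^*M$. The Chern--Simons, Klein--Gordon and Maxwell pairings of \cite{BMS} are non-degenerate. The form $\langle\varphi_1,\varphi_2\rangle:=\int_M(\varphi_1,\varphi_2)$ vanishes unless $|\varphi_1|+|\varphi_2|=1$, and it satisfies
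\[
\langle\varphi_1,\varphi_2\rangle=-\langle\varphi_2,\varphi_1\rangle\quad,\qquad\langle Q\varphi_1,\varphi_2\rangle=-(-1)^{|\varphi_1|}\langle\varphi_1,Q\varphi_2\rangle\quad.
\]

A \emph{generalized operator} is a homogeneous continuous linear map from $\FFF_\cc$ to distributional sections. For a non-degenerate pairing it has an adjoint, which is the generalized operator with transposed support defined by
\[
\langle T^\dagger\varphi_1,\varphi_2\rangle=(-1)^{|T||\varphi_1|}\langle\varphi_1,T\varphi_2\rangle\quad.
\]
One checks that $T^{\dagger\dagger}=T$, that $Q^\dagger=-Q$ and that $\partial(T^\dagger)=(\partial T)^\dagger$. We call $T$ \emph{regular} if both $T$ and $T^\dagger$ are operators. Theorem~\ref{th:near} does not provide regularity, and the next lemma is used to obtain it.

\begin{lem}\label{lem:para}
Let $T$ be a generalized operator supported in a closed set $Z$, and let $\NN$ be a neighborhood of $Z$. Then $T=T'+T''$, where $T'$ and $T''$ are supported in $\NN$ and where $T'$ and $T''^\dagger$ are operators. If $Z\subseteq\JJ$, then $T'$ and $T''$ can be taken to be supported in $\JJ$.
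\end{lem}
\begin{proof}
Use a partition of unity on $M\times M$ subordinate to a locally finite family of products of causal charts. It then suffices to treat a kernel with compact support in one such product, provided that the supports of $T'$ and $T''$ stay in it. In a given degree, $T$ is then bounded from $H^r$ to $H^{-r}$ for some $r\geq0$. Put $S_j:=S_{2^{-j}}$ for $j\geq j_0$, in either chart, and $S_{j_0-1}:=0$. Define
\[
T':=\sum_{j\geq j_0}S_j\,T\,(S_j-S_{j-1})\quad,\qquad T'':=\sum_{j> j_0}(S_j-S_{j-1})\,T\,S_{j-1}\quad.
\]
The partial sums of $T'+T''$ are $S_jTS_j$, which converge to $T$. For $j>j_0$ and $k\geq0$, \eqref{eqn:smoothing} gives
\[
\|S_jT(S_j-S_{j-1})u\|_k\leq C\,2^{j(k+r)}\|(S_j-S_{j-1})u\|_r\leq C'\,2^{-j}\|u\|_{k+2r+1}\quad.
\]
So $T'$ is an operator. The transposes of the $S_j$ also satisfy \eqref{eqn:smoothing}, so the same estimate shows that $T''^\dagger$ is an operator.

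All kernels are supported at points $(x+z,y-z')$, where $(x,y)$ lies in the support of $T$, $z,z'\succeq0$ and $|z|,|z'|\leq2^{-j_0/2}$. For large $j_0$ these points lie in $\NN$ and in the product of charts. They lie in $\JJ$ if $(x,y)$ does.
\end{proof}

For $\varphi_1,\varphi_2\in\FFF_\cc[1]$ of shifted degrees $q_1,q_2$, the formulas of \cite[Sec.~3.3]{BMS} read
\[
\widetilde\tau(\varphi_1\otimes\varphi_2)=\langle\varphi_1,\Lambda\varphi_2\rangle\quad,\qquad
\tau^\pm(\varphi_1\otimes\varphi_2)=\pm\langle\varphi_1,\Lambda_\pm\varphi_2\rangle\mp(-1)^{q_1q_2}\langle\varphi_2,\Lambda_\pm\varphi_1\rangle\quad,
\]
and $\tau$ is the graded anti-symmetrization of $\widetilde\tau$. The fixed-time Poisson structure of a spacelike Cauchy surface $\Sigma$ is $\sigma_\Sigma(\psi_1\otimes\psi_2)=(-1)^{m-1}\int_\Sigma(\psi_1,\psi_2)$.

\begin{theo}\label{th:adjoint}
Let $(F,Q)$ be a Green hyperbolic complex with a non-degenerate differential pairing. In Theorems~\ref{th:near} and~\ref{th:equivalence} one can take $\Lambda_+$ regular and $\Lambda_-=\Lambda_+^\dagger$. If continuous strict retarded and advanced Green's homotopies exist, this can be achieved with $\Lambda_+$ supported in $\JJ$. For these choices,
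\[
\tau^+=\tau^-=\widetilde\tau=\tau\quad,\qquad\sigma_\Sigma\circ\Lambda^{\otimes2}=\tau+\partial\lambda
\]
on $\FFF_\cc[1]$, where $\tau$ and the graded anti-symmetric homotopy $\lambda$ are bidistributions.
\end{theo}
\begin{proof}
Let $\eps\leq1/2$, and take $\Lambda_\pm^\eps$ as in \eqref{eqn:epsilon} and its advanced counterpart. Define a generalized operator $T=(\Lambda_-^\eps)^\dagger\Lambda_+^\eps$ by
\[
\langle T\varphi_1,\varphi_2\rangle=(-1)^{|\varphi_1|-1}\langle\Lambda^\eps_+\varphi_1,\Lambda^\eps_-\varphi_2\rangle\quad.
\]
The integrand on the right has compact support. By \eqref{eqn:epsilon}, $T$ is supported in $\JJ_\eps$, and the Leibniz rule gives $\partial T=\Lambda_+^\eps-(\Lambda_-^\eps)^\dagger$. Decompose $T=T'+T''$ by Lemma~\ref{lem:para}, with supports in $\JJ_{2\eps}$. Then
\[
\Lambda_+^\eps-\partial T'=(\Lambda^\eps_-)^\dagger+\partial T''
\]
is supported in $\JJ_{2\eps}$ and has differential $\id$. It is an operator by the left-hand side, and its adjoint is an operator by the right-hand side. So it is regular. Starting instead from continuous strict Green's homotopies, the same argument gives a regular one supported in $\JJ$.

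Regularity is preserved by $\partial$, by composition of operators with admissible supports, by multiplication of kernels with smooth functions, and by locally finite sums. Inserting regular $\Lambda_j$ into \eqref{eqn:narrow} therefore gives a regular $\Lambda_+$ supported in $\NN$. Its adjoint $\Lambda_-$ satisfies $\partial\Lambda_-=\id$ and has the transposed support.

All forms vanish unless $q_1+q_2=0$. In that case adjointness gives
\[
\langle\varphi_1,\Lambda_\mp\varphi_2\rangle=(-1)^{q_1q_2}\langle\varphi_2,\Lambda_\pm\varphi_1\rangle\quad.
\]
Hence $\tau^\pm=\widetilde\tau$, so $\widetilde\tau$ is graded anti-symmetric and equals $\tau$. Finally, let $\lambda$ be the graded anti-symmetrization of the separately continuous form
\[
\int_{J^+(\Sigma)}(\Lambda_-\varphi_1,\Lambda\varphi_2)+\int_{J^-(\Sigma)}(\Lambda_+\varphi_1,\Lambda\varphi_2)\quad.
\]
The computation proving \cite[Th.~3.24]{BMS} uses only $\partial\Lambda_\pm=\id$, the compactness of the supports of these integrands and Stokes' theorem. It gives $\partial\lambda=\sigma_\Sigma\circ\Lambda^{\otimes2}-\tau$.
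\end{proof}

\section{Strict Green's homotopies}\label{sec:strict}

\subsection{A counterexample}

The boundary of $J^\pm(K)$ is achronal, so it meets at most one member of a family of chronologically ordered balls. Green hyperbolicity therefore tests such balls one at a time, whereas a strict Green's homotopy has to handle all of them together. The following example exploits this.

\begin{theo}\label{th:counter}
Every $M$ carries a Green hyperbolic complex of first order operators, concentrated in degrees $0,1,2$, with the following property. There is no linear map $\Lambda:\FFF^2_\cc\to\FFF^1$, continuous or not, such that
\begin{equation}\label{eqn:weak}
Q\Lambda w=w\quad,\qquad\supp\Lambda w\subseteq\big\{t\geq\min\nolimits_{\supp w}t\big\}
\end{equation}
for all $w$, and there is none with the time-reversed support condition. In particular, this complex has no strict retarded Green's homotopy, no strict advanced Green's homotopy and no Green's witness.
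\end{theo}
\begin{proof}
We construct a complex for which \eqref{eqn:weak} is impossible. Its direct sum with the time-reversed construction then has both properties, because a map on the sum compresses to maps on the summands. The statement on witnesses follows from \cite[Th.~4.7]{BMS}.

\paragraph{Construction:}
Use coordinates $(t,x^1,\dots,x^{m-1})$ adapted to $M=\bbR\times\Sigma$, and put $p_n=(-2^{-n},0)$ for $n\geq1$. Let $B_n\subseteq B_n'$ be the closed coordinate balls about $p_n$ of radii $r_n$ and $2r_n$. Since the chronological relation is open, we can choose $r_n\to0$ such that every point of $B'_{n+1}$ lies in the chronological future of every point of $B_n'$.

Choose smooth functions $\omega_n\geq0$ that are radial about $p_n$, supported in the interior of $B_n$ and positive at distance $r_n/2$ from $p_n$, with $\|\omega_n\|_{C^n}\leq2^{-n}$. The vector field
\[
Y:=\sum_n\omega_n\,\big((t+2^{-n})\,\partial_{x^1}-x^1\,\partial_t\big)
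\]
is smooth and compactly supported. Its flow $\Phi_s$ rotates $B_n$ about $p_n$ by the angle $s\,\omega_n$ and fixes all other points. Since $\sum_n\|\omega_n\|_{C^k}<\infty$ for each $k$, every derivative of $\Phi_s$ grows at most polynomially in $s$. Hence $P:=1+Y$ is invertible on $C^\infty(M)$, with inverse
\[
Gu=\int_0^\infty e^{-s}\,u\circ\Phi_{-s}\,\dd s\quad.
\]
We have $Gu=u$ outside the balls $B_n$ and $\sup_{B_n}|Gu|\leq\sup_{B_n}|u|$. Both $P$ and $G$ commute with every smooth function that is constant on each $B_n$.

Choose smooth $w_n\geq0$, supported in $B_n\cap\{t\geq t(p_n)\}$ and positive at $p_n+(r_n/2,0)$, with $\|w_n\|_{C^n}\leq2^{-n}$. The orbit of $a_n:=p_n-(r_n/2,0)$ is a circle through that point, so $c_n:=(Gw_n)(a_n)>0$. Choose cutoffs $\chi_n$ supported in $B_n'$ and equal to $1$ on $B_n$, and constants $0<\gamma_n\leq c_n/n$ with $\gamma_n\|\chi_n\|_{C^n}\leq2^{-n}$. Then $f:=\sum_n\gamma_n\chi_n$ is smooth and commutes with $P$. Our complex is the Koszul complex
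\[
C^\infty(M)\xrightarrow{\ u\,\mapsto\,(Pu,fu)\ }C^\infty(M)^2\xrightarrow{\ (u,v)\,\mapsto\, Pv-fu\ }C^\infty(M)\quad.
\]

\paragraph{Green hyperbolicity:}
Let $A=J^\pm(K)$. Its boundary is achronal, so there is $l$ such that it meets no $B_n$ with $n\neq l$. Each such $B_n$ is contained in $A$ or disjoint from $A$. The maps
\[
a:=(1-\chi_l^2)\,G\quad,\qquad b:=\gamma_l^{-1}\chi_l
\]
commute with $P$ and $f$ and satisfy $aP+bf=1$. Both preserve the functions supported in $A$. For $a$ this holds because $1-\chi_l^2$ vanishes on $B_l$. So the maps $(u,v)\mapsto au+bv$ and $w\mapsto(-bw,aw)$ form a contraction of $\FFF_A$.

\paragraph{Non-existence of $\Lambda$:}
Suppose that $\Lambda$ satisfies \eqref{eqn:weak}, and write $\Lambda w_n=(u_n,v_n)$. Then $v_n=Gw_n+fGu_n$. The support condition gives $v_n(a_n)=0$, that is $c_n+\gamma_n(Gu_n)(a_n)=0$. Hence
\[
\sup_{B_n}|u_n|\geq c_n/\gamma_n\geq n\quad.
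\]
By the triangle inequality we can choose signs $\mu_n=\pm1$ inductively such that $\sup_{B_n}|\sum_{i\leq n}\mu_iu_i|\geq n$ for all $n$. The function $w=\sum_i\mu_iw_i$ is smooth and compactly supported. Its tail $\sum_{i>n}\mu_iw_i$ is supported at times strictly later than $B_n$, so the image of the tail under $\Lambda$ vanishes on $B_n$. The first component of $\Lambda w$ thus equals $\sum_{i\leq n}\mu_iu_i$ on $B_n$. It is therefore unbounded on a compact set, which is a contradiction.
\end{proof}

\begin{rem}
By \eqref{eqn:weak}, the neighborhood $\NN$ in Theorem~\ref{th:near} cannot be replaced even by $\{(x,y):t(x)\geq t(y)\}$. In particular, widening the light cones within the class for which $t$ is a time function does not help. Three terms are the minimum. For a two-term Green hyperbolic complex, $Q$ is bijective on each $\FFF_{J^\pm(K)}$, and its inverses form continuous strict Green's homotopies.
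\end{rem}

\subsection{A criterion for strictness}

A causally convex open set $V\subseteq M$ is globally hyperbolic. By Section~\ref{subsec:operators}, the operators on $V$ supported in $\JJ\cap(V\times V)$ span a dg-algebra $\AA(V)$. The restriction of kernels $\AA(M)\to\AA(V)$ is a morphism of dg-algebras, because $J^+(y)\cap J^-(x)\subseteq V$ for $x,y\in V$.

\begin{theo}\label{th:criterion}
For a complex of linear differential operators $(F,Q)$ on $M$, the following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is a continuous strict retarded Green's homotopy.
\item Let $K_s$, $s\in\bbR$, be any compact subsets of a common compact set. For every smooth curve $s\mapsto\varphi_s\in\FFF^n$ of cocycles with $\supp\varphi_s\subseteq J^+(K_s)$, there is a smooth curve $s\mapsto\psi_s\in\FFF^{n-1}$ with $Q\psi_s=\varphi_s$ and $\supp\psi_s\subseteq J^+(K_s)$.
\item For each compact $L$, the family of all $J^+(K)$ with $K\subseteq L$ compact is uniformly acyclic.
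\item For each sequence of points $p_i$ in a compact set, the complexes $\FFF_{J^+(p_i)}$ admit equicontinuous contractions.
\item Each point has a causally convex open neighborhood $V$ such that $\id$ is exact in $\AA(V)$.
\end{enumerate}
\end{theo}
\begin{proof}
For (a)$\Rightarrow$(b), take $\psi_s=\Lambda_+\varphi_s$. The implication (c)$\Rightarrow$(d) follows from Proposition~\ref{propo:split} and \eqref{eqn:truncate}. Three implications remain.

\paragraph{From families to estimates, (b)$\Rightarrow$(c):}
Suppose that (c) fails for some $L$, $n$ and $\alpha$. Let $\beta_1\leq\beta_2\leq\cdots$ be fundamental seminorms on $\FFF^n$. Choose $\rho_i\in C_\cc^\infty(I_i)$, where $I_i=(\frac1{i+1},\frac1i)$, and $s_i\in I_i$ with $\rho_i(s_i)=i$. There are compact $K_i\subseteq L$ and cocycles $\varphi_i\in\FFF^n_{J^+(K_i)}$ with $2^i\|\rho_i\|_{C^i}\beta_i(\varphi_i)\leq1$ that have no primitive in $\FFF_{J^+(K_i)}$ with $\alpha\leq1$. The curve $\varphi_s=\sum_i\rho_i(s)\varphi_i$ is smooth. Apply (b) with $K_s=K_i$ for $s\in I_i$ and $K_s=\emptyset$ otherwise. Then $\psi_{s_i}/i$ is a primitive of $\varphi_i$ in $\FFF_{J^+(K_i)}$, so $\alpha(\psi_{s_i})>i$. This contradicts the continuity of $s\mapsto\psi_s$ on $[0,1]$.

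\paragraph{Local construction, (d)$\Rightarrow$(e):}
Around the given point choose open sets $V\Subset W\Subset O$, where $O$ is a causal chart and $V$ is causally convex. By (d) we may fix equicontinuous contractions of $\FFF_{J^+(p)}$ for all points $p$ with dyadic rational coordinates in a compact neighborhood of $\overline W$ in $O$. Put $\eps_j=2^{-j}$. Throughout, $j\geq j_0$ with $j_0$ large.

Call a sequence of linear maps $X_j$ \emph{moderate} if, in each degree and for each continuous seminorm $\alpha$ on $\FFF$, there are a continuous seminorm $\beta$ on $\FFF$ and an integer $N\geq 0$ such that $\alpha(X_j\varphi)\leq\eps_j^{-N}\beta(\varphi)$ for all $j$ and $\varphi$. Composites of boundedly many moderate sequences are moderate.

Fix $\chi\in C_\cc^\infty((-1,1)^m)$ whose integer translates sum to $1$. At scale $j$ we use the functions $\chi_i(z)=\chi((z-i)/\eps_j)$, for those $i\in\eps_j\bbZ^m$ for which the support $K_i$ meets $W$. There are $O(\eps_j^{-m})$ simplices, each with at most $2^m$ vertices. For a simplex $\sigma$ put $p_\sigma:=\max_{i\in\sigma}i-\eps_j\ee$, where the maximum is taken coordinate-wise. Then
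\[
p_\sigma\preceq z\ \ (z\in K_\sigma)\quad,\qquad p_{\sigma'}\preceq p_\sigma\ \ (\sigma'\subseteq\sigma)\quad,\qquad z-2\eps_j\ee\preceq p_{\{i\}}\ \ (z\in K_i)\quad.
\]
Lemma~\ref{lem:carrier}, with $T=\id$ and $A_\sigma=J^+(p_\sigma)$, gives maps $\Lambda_j:\FFF_\cc(W)\to\FFF$ with
\[
\partial\Lambda_j=\id\quad,\qquad\supp\Lambda_j\varphi\subseteq J^+(\supp\varphi-2\eps_j\ee)\quad.
\]
Apply the lemma again at scale $j$, now with $T=\Lambda_{j+1}-\Lambda_j$ and $A_\sigma=J^+(p_\sigma-2\eps_j\ee)$. This gives maps $T_j$ with
\[
\partial T_j=\Lambda_{j+1}-\Lambda_j\quad,\qquad\supp T_j\varphi\subseteq J^+(\supp\varphi-4\eps_j\ee)\quad.
\]
The derivatives of the $\chi_i$ are bounded by powers of $\eps_j^{-1}$. By \eqref{eqn:terms} and equicontinuity, the sequence $\Lambda_j$ is therefore moderate, and then so is the sequence $T_j$.

The map $S_j:=S_{4\eps_j}:\FFF_\cc(V)\to\FFF_\cc(W)$ moves supports by vectors $\succeq4\eps_j\ee$. Hence
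\[
\supp T_jS_j\varphi\subseteq J^+(\supp\varphi)\quad.
\]
For a given $\alpha$, moderateness and \eqref{eqn:smoothing} give $k$ and $N$ such that
\[
\alpha\big(T_j(\id-S_j)\varphi\big)\leq C\eps_j^{-N}\|\varphi-S_j\varphi\|_k\leq C'\eps_j\|\varphi\|_{k+N+1}\quad.
\]
So the series in
\[
\Lambda:=\Lambda_{j_0}+\partial\sum_{j\geq j_0}T_j(\id-S_j)
\]
converges to a continuous map $\FFF_\cc(V)\to\FFF$, and $\partial\Lambda=\id$. For every $l\geq j_0$ we can rewrite this as
\[
\Lambda=\Lambda_l-\sum_{j_0\leq j<l}\partial(T_jS_j)+\sum_{j\geq l}\partial(T_j-T_jS_j)\quad.
\]
This shows that $\supp\Lambda\varphi\subseteq J^+(\supp\varphi-4\eps_l\ee)$. Since $l$ is arbitrary and $\JJ$ is closed, $\supp\Lambda\varphi\subseteq J^+(\supp\varphi)$. The restriction of $\Lambda$ to $V$ proves (e).

\paragraph{Gluing, (e)$\Rightarrow$(a):}
Condition (e) passes to smaller causally convex open sets. We can thus choose causally convex open sets $V_i\Subset V_i'$, $i\geq1$, such that the $V_i$ cover $M$, the $V_i'$ are locally finite, and $\id=\partial\Lambda_i$ for some $\Lambda_i\in\AA(V_i')$. Let $\zeta_i\in C_\cc^\infty(V_i')$ equal $1$ on $V_i$. In $\AA(M)$ put
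\[
B_i:=\zeta_i\Lambda_i\zeta_i\quad,\qquad R_i:=\id-\partial B_i\quad,\qquad B:=\sum_iB_iR_{i-1}\cdots R_1\quad,\qquad R:=\id-\partial B\quad.
\]
The sum is locally finite, and the differential of its $l$-th partial sum is $\id-R_l\cdots R_1$. Since $R_k$ restricts to zero in $\AA(V_k)$, so does $R_l\cdots R_1$ for $l\geq k$. Therefore $R$ is supported in the closed set $Z=\JJ\setminus\bigcup_k(V_k\times V_k)$, which does not meet the diagonal.

Let $K$ be compact and put $D=J^+(K)\cap J^-(K)$. On the compact set $Z\cap(D\times D)$ we have $t(x)-t(y)\geq c$ for some $c>0$. A chain of points whose consecutive pairs lie in $Z$ and whose end points lie in $K$ stays in $D$, so its length is bounded. Hence the support of $R^n$ misses $K\times K$ for large $n$. The locally finite sum $\Lambda_+:=B\sum_{n\geq0}R^n$ lies in $\AA(M)$, and $\partial\Lambda_+=(\id-R)\sum_nR^n=\id$.
\end{proof}

\begin{cor}\label{cor:homogeneous}
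Let $(F,Q)$ be a Green hyperbolic complex. Suppose that a second countable Lie group acts smoothly and transitively on $M$ by conformal transformations that preserve the time-orientation, and that the action lifts smoothly to $F$ and commutes with $Q$. Then $(F,Q)$ has continuous strict retarded and advanced Green's homotopies. If it has a non-degenerate differential pairing, they can be chosen mutually adjoint. This applies in particular to every Green hyperbolic complex with constant coefficients on Minkowski spacetime.
\end{cor}
\begin{proof}
Fix $p\in M$ and a continuous contraction $h$ of $\FFF_{J^+(p)}$, which exists by Theorem~\ref{th:coherent}. The orbit map is open, so any sequence of points in a compact set has the form $p_i=g_ip$ with all $g_i$ in a compact subset of the group. Compact subsets of the group act equicontinuously on $\FFF^n$. The contractions $g_i\,h\,g_i^{-1}$ therefore verify condition~(d) of Theorem~\ref{th:criterion}. The advanced case is the same, and adjointness follows from Theorem~\ref{th:adjoint}.
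\end{proof}

\begin{rem}
The example in Theorem~\ref{th:counter} relies on coefficients that vanish to infinite order at a point. We do not know whether the conditions of Theorem~\ref{th:criterion} hold for every Green hyperbolic complex when the metric and the coefficients are real analytic.
\end{rem}

\end{document}
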